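\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}

\title{\bf A Short Proof of Modularity for Open Gromov-Witten Potentials of Elliptic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lau and Zhou proved that the open Gromov-Witten potentials of $\bP^1_{3,3,3}$ and $\bP^1_{2,4,4}$ have modular coefficients. We deduce both cases from one elementary lemma on the functions $\eta((a\tau+b)/d)^3$. The first case follows because a linear operator on a plane with three invariant lines is a scalar. The second follows by logarithmic differentiation.
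\end{abstract}

\section{Introduction}

An orbifold sphere $\bP^1_{a,b,c}$ with $\frac1a+\frac1b+\frac1c=1$ is a cyclic quotient of an elliptic curve $E$, and its mirror is a Landau-Ginzburg model on $\C^3$. Cho, Hong and Lau \cite{CHL} constructed this mirror by counting holomorphic polygons with boundary on an immersed circle introduced by Seidel \cite{Se}. The outcome is the open Gromov-Witten potential $W(x,y,z)$. Its coefficients, computed in \cite{CHL,CHKL}, are series in fractional powers of the K\"ahler parameter $q=e^{2\pi i\tau}$ of $E$.

The construction takes place near the large volume limit $q=0$. Lau and Zhou \cite[Theorem 1.1]{LZ} showed that in two cases $W$ continues over a whole modular curve. We give a simpler proof of their theorem, in the following explicit form.

\begin{thm}\label{thm:main}
Let $W$ be the open Gromov-Witten potential of $\bP^1_{a,b,c}$.
\begin{enumerate}
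\item[\rm(i)] For $(a,b,c)=(3,3,3)$ one has $W=\phi\,(x^3+y^3+z^3)-\psi\,xyz$, where $\phi$ and $\psi$ are cusp forms of weight $3/2$ for $\Gamma(3)$ with a common multiplier system.
\item[\rm(ii)] For $(a,b,c)=(2,4,4)$ one has $W=D\,(X^2+Y^4+Z^4)+F\,Y^2Z^2$ in the coordinates \eqref{eq:coords}, where $D$ and $F$ are modular forms of weight $2$ with trivial multiplier system for $\Gamma(2)$, and hence for $\Gamma(4)$.
\end{enumerate}
Consequently, for $(\Gamma,k)=(\Gamma(3),3/2)$ and $(\Gamma(4),2)$ respectively, $W$ extends to a holomorphic section of $\cK^{k/2}$ over $\C^3\times(\Gamma\backslash\cH^*)$. Here $\cK$ is pulled back from the canonical bundle of $\Gamma\backslash\cH^*$.
\end{thm}

The proof in \cite{LZ} identifies the coefficients with forms whose level is already known. For $(3,3,3)$ it writes $\phi$ and $\psi$ through the Dedekind function $\eta$. It then uses a cubic theta function identity from \cite{BBG} to recognize $\psi/\phi$ as a Hauptmodul of $\Gamma(3)$. For $(2,4,4)$ it passes from the Eisenstein series $E_2$ to generators of the rings of modular forms of levels $2$ and $4$, by a dimension count and duplication formulas.

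None of these identifications is needed. Besides the polygon counts, we use only Jacobi's series for $f=\eta^3$ and the modularity of $\eta^{24}$ for $\SL$, both of which also underlie \cite{LZ}. Conjugating matrices shows that $f((a\tau+b)/d)$ is modular for $\Gamma(ad)$, with a multiplier system that we never compute. In case (i), three such functions lie in the plane spanned by $\phi$ and $\psi$, which forces their multiplier systems to agree. In case (ii), $D$ and $F$ are logarithmic derivatives of quotients of such functions, and the multiplier systems drop out.

\begin{remark}\label{rem:conventions}
The statement involves two conventions, both of which are also needed in \cite{LZ}. First, the coordinates must be changed in case (ii), as is done in \cite[Section 3.2]{LZ}. Indeed, the original coefficient of $x^2$ is $q^{3/16}$. It decays exponentially at $i\infty$, while its modulus tends to $1$ on the real axis, so it is not modular of any weight. Second, $\cK^{k/2}$ carries the multiplier system and the usual correction at the cusps. We spell this out in Section \ref{sec:global}.
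\end{remark}

\begin{remark}
The ingredients are classical, and our contribution is the way they are combined. Lemma \ref{lem:key} is the standard matrix argument of Hecke theory; see \cite[Chapter 3]{Sh}. Linear relations among the transforms of a theta series go back to Jacobi; see for instance \cite{Kl}. The formula $\phi=-f(3\tau)$ and the case $\ell=0$ of \eqref{eq:dissect} are in \cite{LZ}, as is a reduction of the $(2,4,4)$ series to divisor sums. Corollary \ref{cor:dlog} is the familiar construction of weight two Eisenstein series from modular units; compare \cite[Section 1.2]{DS}. We do not consider $\bP^1_{2,3,6}$, where mock modular forms appear \cite{BRZ,BKR}.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the lemma on $\eta^3$. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:potentials}. Section \ref{sec:global} describes the line bundle and deduces the last assertion.

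\section{Preliminaries on modular forms}\label{sec:prelim}

\subsection{Notation and two classical facts}

Let $\cH$ be the upper half plane and $\cH^*=\cH\cup\bP^1(\mathbb{Q})$. Write $q^r=e^{2\pi i r\tau}$ and $\partial=\frac{1}{2\pi i}\frac{d}{d\tau}$, and let $\Gamma(N)$ be the group of matrices in $\SL$ congruent to $I$ modulo $N$. For a real matrix $M$ with positive determinant and bottom row $(c,d)$, put $j(M,\tau)=c\tau+d$, so that
\[
j(MM',\tau)=j(M,M'\tau)\,j(M',\tau).
\]
For $\gamma\in\SL$ define the linear operator
\[
(g|_k\gamma)(\tau)=j(\gamma,\tau)^{-k}\,g(\gamma\tau),
\]
using the principal branch. A holomorphic function $g$ on $\cH$ is a \emph{modular form} of weight $k$ for $\Gamma$ with multiplier system $v$ if
\begin{itemize}
\item $g|_k\gamma=v(\gamma)g$ with $|v(\gamma)|=1$, for all $\gamma\in\Gamma$;
\item $g|_k\gamma$ is bounded as $\operatorname{Im}\tau\to\infty$, for all $\gamma\in\SL$.
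\end{itemize}
It is a \emph{cusp form} if all the functions $g|_k\gamma$ tend to $0$.

The function
\[
f(\tau)=\eta(\tau)^3=q^{1/8}\prod_{n\ge1}(1-q^n)^3
\]
is holomorphic and nowhere zero on $\cH$. We use two facts about it, namely \cite[Chapter VII, Theorem 6]{Serre} and \cite[Theorem 357]{HW}:
\begin{align}
f(\gamma\tau)^8&=j(\gamma,\tau)^{12}f(\tau)^8\qquad(\gamma\in\SL),\label{eq:Delta}\\
f(\tau)&=\sum_{n\ge1}\chi(n)\,n\,q^{n^2/8}.\label{eq:Jacobi}
\end{align}
Here $\chi$ is the nontrivial Dirichlet character modulo $4$.

\subsection{Transforms of $\eta^3$}

Call an integer matrix $A=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d>0$ \emph{triangular}, and put $f_A(\tau)=f\bigl(\frac{a\tau+b}{d}\bigr)$. Differentiating the product for $f$ gives
\begin{equation}\label{eq:dlog}
\partial\log f_A(\tau)=\frac ad\left(\frac18-3P\Bigl(\frac{a\tau+b}{d}\Bigr)\right),
\qquad\text{where }P(\tau)=\sum_{m,n\ge1}m\,q^{mn}.
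\end{equation}

\begin{lem}\label{lem:key}
Let $A$ be triangular and $\gamma\in\SL$. Then $f_A|_{3/2}\gamma=\lambda f_{A'}$ for a constant $\lambda\ne0$ and a triangular matrix $A'$ with $\det A'=\det A$. If $\det A$ divides $N$ and $\gamma\in\Gamma(N)$, this holds with $A'=A$ and $\lambda^8=1$. In particular $f_A$ is a cusp form of weight $3/2$ for $\Gamma(N)$.
\end{lem}

\begin{proof}
Euclid's algorithm on the first column of $A\gamma$ gives $A\gamma=\gamma'A'$, with $\gamma'\in\SL$ and $A'$ triangular. If $\det A$ divides $N$ and $\gamma=I+NR$ with $R$ integral, we can take $A'=A$, because
\[
A\gamma A^{-1}=I+AR\,(NA^{-1})
\]
is integral. Let $d,d'$ be the lower right entries of $A,A'$. Applying $j(\cdot,\tau)$ to $A\gamma=\gamma'A'$ gives $d\,j(\gamma,\tau)=d'\,j(\gamma',A'\tau)$. Hence, by \eqref{eq:Delta},
\[
f_A(\gamma\tau)^8=f(\gamma'A'\tau)^8=(d/d')^{12}\,j(\gamma,\tau)^{12}\,f_{A'}(\tau)^8.
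\]
So the holomorphic function $(f_A|_{3/2}\gamma)/f_{A'}$ has constant eighth power $(d/d')^{12}$, and is itself constant. Finally, every $f_{A'}$ tends to $0$ as $\operatorname{Im}\tau\to\infty$.
\end{proof}

\begin{cor}\label{cor:dlog}
If $A$ and $B$ are triangular with determinants dividing $N$, then $\partial\log(f_A/f_B)$ is a modular form of weight $2$ for $\Gamma(N)$ with trivial multiplier system.
\end{cor}

\begin{proof}
Let $\gamma\in\SL$. By Lemma \ref{lem:key}, $(f_A/f_B)(\gamma\tau)$ is a constant multiple of $(f_{A'}/f_{B'})(\tau)$. Since $d(\gamma\tau)=j(\gamma,\tau)^{-2}d\tau$, it follows that
\begin{equation}\label{eq:slash}
\bigl(\partial\log(f_A/f_B)\bigr)\big|_2\gamma=\partial\log(f_{A'}/f_{B'}).
\end{equation}
The right side is bounded at $i\infty$ by \eqref{eq:dlog}, and for $\gamma\in\Gamma(N)$ we have $A'=A$ and $B'=B$.
\end{proof}

\section{The potentials of $\bP^1_{3,3,3}$ and $\bP^1_{2,4,4}$}\label{sec:potentials}

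Seidel's Lagrangian has three self-intersection points, which carry the variables $x,y,z$. The potential is a signed count of the holomorphic polygons it bounds, each weighted by $e^{-\mathrm{area}}$ and by the variables at its corners. Let $t$ be $e^{-\mathrm{area}}$ for the smallest triangle. As in \cite{LZ}, our starting point is the enumeration of these polygons in \cite{CHL,CHKL}. We quote it with the sign conventions of \cite[Section 3]{LZ}, where $t$ is called $q_{\mathrm d}$.

\subsection{$(3,3,3)$ case}

\begin{thm}[\cite{CHL,CHKL}]
For $\bP^1_{3,3,3}$ one has $t=q^{1/24}$ and $W=\phi\,(x^3+y^3+z^3)-\psi\,xyz$, with
\begin{align*}
\phi&=\sum_{r\ge0}(-1)^{r+1}(2r+1)\,t^{9(2r+1)^2},\\
\psi&=-t+\sum_{r\ge1}(-1)^{r+1}\Bigl((6r+1)\,t^{(6r+1)^2}-(6r-1)\,t^{(6r-1)^2}\Bigr).
\end{align*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
By \eqref{eq:Jacobi} and $\chi(6r\pm1)=\pm(-1)^r$, the two series are
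\[
\phi=-f(3\tau),\qquad \psi=-\sum_{n\ge1,\ 3\nmid n}\chi(n)\,n\,t^{n^2}.
\]
Let $\omega=e^{2\pi i/3}$. We split the sum in \eqref{eq:Jacobi} according to whether $3$ divides $n$. Since $\chi(3)=-1$, and $n^2\equiv1\pmod 3$ when $3\nmid n$, we get
\begin{equation}\label{eq:dissect}
f\Bigl(\frac{\tau+8\ell}{3}\Bigr)=\sum_{n\ge1}\chi(n)\,n\,\omega^{\ell n^2}t^{n^2}=3\phi-\omega^\ell\psi\qquad(\ell=0,1).
\end{equation}
Thus the three functions
\[
\phi,\qquad 3\phi-\psi,\qquad 3\phi-\omega\psi
\]
are of the form $\pm f_A$ with $\det A=3$. They span three distinct lines in the plane $V=\C\phi\oplus\C\psi$. (The sum is direct, since $\phi$ and $\psi$ begin with $-t^9$ and $-t$.)

Let $\gamma\in\Gamma(3)$. By Lemma \ref{lem:key}, the operator $g\mapsto g|_{3/2}\gamma$ preserves each of these lines, and hence preserves $V$. An operator on a plane with three distinct invariant lines is a scalar. So it acts on all of $V$ by one number $v(\gamma)$, and $v(\gamma)^8=1$ by the lemma. As $V$ is spanned by cusp forms, $\phi$ and $\psi$ are cusp forms with the same multiplier system $v$.
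\end{proof}

\subsection{$(2,4,4)$ case}

\begin{thm}[\cite{CHKL}]
For $\bP^1_{2,4,4}$ one has $t=q^{1/32}$ and
\[
W=t^6x^2-t\,xyz+d_y\,(y^4+z^4)+d_{yz}\,y^2z^2,
\]
with
\begin{align*}
d_y&=\sum_{r\ge0}(2r+1)\,t^{16(2r+1)^2-4}+\sum_{0\le r<s}(2r+2s+2)\,t^{16(2r+1)(2s+1)-4},\\
d_{yz}&=\sum_{r,s\ge1}\Bigl(-(4r+4s-2)\,t^{32(2r-1)s-4}+(2r+2s)\,t^{64rs-4}\Bigr).
\end{align*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
Put $D=t^4d_y$ and $F=t^4d_{yz}-\frac14$. Since $D=t^{16}(1+4q+\cdots)$, it has a square root $t^8(1+2q+\cdots)$ near the large volume limit. Completing the square with
\begin{equation}\label{eq:coords}
X=D^{-1/2}\Bigl(t^3x-\frac{yz}{2t^2}\Bigr),\qquad Y=\frac yt,\qquad Z=\frac zt
\end{equation}
gives $W=D\,(X^2+Y^4+Z^4)+F\,Y^2Z^2$.

In what follows $m,n$ are positive integers. Taking $m=2r+1$ and $n=2s+1$ in $d_y$ shows that $D$ is the odd part of $P(\tau/2)$ as a series in $q^{1/2}$:
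\[
D=\sum_{m,n\text{ odd}}m\,q^{mn/2}=\frac12\left(P\Bigl(\frac\tau2\Bigr)-P\Bigl(\frac{\tau+1}2\Bigr)\right).
\]
In $d_{yz}$ take $n=s$, with $m=2r-1$ in the first term and $m=2r$ in the second. The sum of $(m+2n)q^{mn}$ over all $m,n$ is $3P(\tau)$, and its part with $m$ even is $4P(2\tau)$. Therefore
\[
F+\frac14=-2\sum_{m\text{ odd},\,n}(m+2n)q^{mn}+\sum_{m\text{ even},\,n}(m+2n)q^{mn}=-6P(\tau)+12P(2\tau).
\]
By \eqref{eq:dlog}, these two formulas say that
\[
D=\frac13\,\partial\log\frac{f\bigl(\frac{\tau+1}{2}\bigr)}{f\bigl(\frac{\tau}{2}\bigr)},
\qquad
F=2\,\partial\log\frac{f(\tau)}{f(2\tau)}.
\]
Now apply Corollary \ref{cor:dlog} with $N=2$.
\end{proof}

\begin{remark}
The factor $D^{-1/2}$ in \eqref{eq:coords} serves only to give all the coefficients the same weight. Without it, $W=X^2+D\,(Y^4+Z^4)+F\,Y^2Z^2$.
\end{remark}

\section{Extension over global moduli}\label{sec:global}

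It remains to restate parts (i) and (ii) in terms of line bundles. This is the standard dictionary between forms and differentials \cite[Chapter 3]{DS}, which we include to fix the meaning of $\cK^{k/2}$.

Let $(N,k)=(3,3/2)$ or $(4,2)$, let $\Gamma=\Gamma(N)$, and let $v$ be the multiplier system found above. The group $\Gamma$ acts freely on $\cH$. Write $K$ for the canonical bundle of $X_\Gamma=\Gamma\backslash\cH^*$ and $C$ for the sum of the cusps. For $\sigma\in\SL$, a local coordinate at the cusp $\sigma(i\infty)$ is $\sigma\tau\mapsto w=q^{1/N}$.

Define a sheaf $\cL$ on $X_\Gamma$ as follows. A section over an open set $U$ is a holomorphic function $g$ on the preimage of $U$ in $\cH$, such that $g|_k\gamma=v(\gamma)g$ for $\gamma\in\Gamma$, and $g|_k\sigma$ is bounded at $i\infty$ whenever $\sigma(i\infty)$ lies over $U$.

This sheaf is a line bundle. To see this, let $h=\phi$ if $N=3$ and $h=D$ if $N=4$. Then $h|_k\sigma$ is $w^\kappa$ times a unit at $w=0$. For $N=3$, Lemma \ref{lem:key} gives $\kappa\in\{\frac18,\frac98\}$. For $N=4$, \eqref{eq:dlog} and \eqref{eq:slash} give $\kappa\in\Z$. In both cases $g\mapsto g/h$ identifies $\cL$ with $\mathcal O(\lfloor\operatorname{div}h\rfloor)$.

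We have $d(\gamma\tau)=j(\gamma,\tau)^{-2}d\tau$ and $d\tau=\frac{N}{2\pi i}\frac{dw}{w}$. Hence the maps $g\mapsto g\,d\tau$ for $N=4$, and $g\mapsto g^8(d\tau)^6$ for $N=3$ (where $v^8=1$), give
\begin{equation}\label{eq:bundle}
\cL\cong K(C)\quad(N=4),\qquad\qquad \cL^{\otimes8}\cong K(C)^{\otimes6}(-C)\quad(N=3).
\end{equation}
So $\cL$ is a $(k/2)$-th power of $K$ away from the cusps, and its pull-back to $\C^3\times X_\Gamma$ is the bundle denoted by $\cK^{k/2}$. The correction at the cusps cannot be omitted: $X_\Gamma$ has genus zero, so positive powers of $K$ itself have no nonzero holomorphic sections.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By parts (i) and (ii), every coefficient of $W$ is a global section of $\cL$. Since $W$ is a polynomial in the coordinates of $\C^3$, it is a holomorphic section of $\cK^{k/2}$ on $\C^3\times X_\Gamma$.
\end{proof}

\begin{remark}
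The Hauptmodul property, which is an input in \cite{LZ}, now comes out as a consequence. The curve $X_{\Gamma(3)}$ has four cusps, so \eqref{eq:bundle} gives $8\deg\cL=6\cdot2-4$, that is, $\deg\cL=1$. The sections $\phi$ and $\psi$ are linearly independent. Hence $\psi/\phi$ maps $X_{\Gamma(3)}$ isomorphically onto $\bP^1$.
\end{remark}

\end{document}
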